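\documentclass[pre,aps,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tasd}{\overline{\delta^2}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Range of linearity and fluctuations of time averages\\ in continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time averaged squared displacement (TASD) of a continuous time random walk that makes $N$ steps during a measurement of duration $T$.
We prove that its relative deviation from linearity, maximized over all lag times up to $\tau$, is at most of order $B^{-1/2}$, where $B$ counts the lag windows that contain a step.
This holds for all waiting time distributions and all symmetric step distributions.
For steps of finite variance the divergence of $B$ is also necessary for linearity, and the deviation is asymptotically an integrated Brownian motion that runs on the renewal function of the observed waiting times.
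For power-law waiting times with exponent $\alpha<1$ we obtain the limit law and the leading term of the variance at exactly $N$ steps, for typical and atypical $N$.
The TASD is determined by $N$ if and only if both $N/\tau^\alpha$ and $T/\tau$ diverge.
Its relative variance crosses over from order $\tau^\alpha/N$ to the Brownian value $4\tau/3T$.
\end{abstract}

\maketitle

\section{Introduction}

In a continuous time random walk (CTRW) a particle rests for independent, identically distributed (iid) waiting times and moves by instantaneous steps \cite{Montroll,Scher}.
If the probability $\Psi(t)$ to wait longer than $t$ decays as $t^{-\alpha}$ with $0<\alpha<1$, the motion is subdiffusive.
The model is widely used to interpret single particle tracking \cite{Metzler}, where the usual observable is the time averaged squared displacement (TASD)
\begin{equation}
\tasd(\tau)=\frac1{T-\tau}\int_0^{T-\tau}\dd t\,[X(t+\tau)-X(t)]^2 .
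\end{equation}
For a CTRW this function is almost linear in the lag time $\tau$, but its slope differs from one trajectory to the next \cite{Lubelski,He}.
He \emph{et al.} obtained the distribution of the slope by taking it proportional to the number $N$ of steps \cite{He}.
The same relation underlies later work on truncated waiting times and on aging \cite{Miyaguchi,Schulz}.

Thiel and Sokolov \cite{Thiel} examined this relation at fixed $N$.
For symmetric steps $\xi_n$ with a finite fourth moment and for $\tau\ll T$ they found
\begin{equation}
\tasd(\tau)=\frac{\tau}{T-\tau}\Big[\sum_{n=1}^N\xi_n^2+O(\sqrt N)\Big]
\label{eq:TS}
\end{equation}
in mean square, so that the relative scatter decays as $1/\sqrt N$.
Recently Shafir and Burov named the collapse of the scatter at a fixed internal clock \emph{conditional ergodicity}, and supported it in several models by scaling arguments and simulations \cite{Shafir}.

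These works leave three questions open.
First, Eq.~\eqref{eq:TS} concerns one lag time, whereas linearity is a property of the whole curve.
Second, its remainder is as large as the fluctuations of $\sum\xi_n^2$, so it determines neither the variance nor the distribution of the TASD.
Third, its derivation replaces a ratio of step number probabilities by unity, and the range of $N$ and $\tau$ in which this is allowed is not known.

We answer all three.
Result 1 is a finite-time bound on the whole curve, with a matching lower bound.
It needs no moments of the steps and no assumption on the waiting time distribution.
Result 2 identifies the remainder in Eq.~\eqref{eq:TS} as a random function of the lag time.
Result 3 gives the variance and the limit law at exactly $N$ steps, together with a necessary and sufficient condition.
It shows that $N\gg1$ and $\tau\ll T$ are not sufficient.

The outcome can be anticipated from a simple picture.
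At resolution $\tau$, steps that follow each other quickly merge into a burst.
Each burst contributes the square of its net displacement, and this square fluctuates as much as its mean, however many steps it contains.
With $B$ bursts the relative error should therefore be $B^{-1/2}$ rather than $N^{-1/2}$.
A waiting time separates two bursts with probability $\Psi(\tau)$, and the record has room for only $T/\tau$ bursts.
One thus expects $B$ to be the smaller of $N\Psi(\tau)$ and $T/\tau$.
The following sections turn this picture into a proof.

\section{A representation of the time average}
\label{sec:rep}

The walker jumps at times $0<T_1<T_2<\dots$, and $U(t)$ is the number of jumps up to time $t$.
We put $N=U(T)$ and assume $N\ge2$ and $0<\tau\le T/2$.
The steps $\xi_n$ are iid, symmetric, nonzero and independent of the jump times.
Where they are finite, $\lambda^2=\av{\xi^2}$ is their variance and $\kappa=\av{\xi^4}/\lambda^4$ their kurtosis.
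The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

Continue $X(t)=\sum_{T_n\le t}\xi_n$ as a constant outside $[0,T]$.
The integral of $[X(t+\tau)-X(t)]^2$ over all real $t$ is then $\sum_{m,n}\xi_m\xi_n(\tau-|T_n-T_m|)_+$, where $x_+=\max(x,0)$.
Such pair expansions appear in Refs.~\cite{Miyaguchi,Thiel}.
Removing the parts $t<0$ and $t>T-\tau$ gives the identity
\begin{equation}
\frac{T-\tau}{\tau}\,\tasd(\tau)=Q+Y(\tau)-H(\tau),
\label{eq:id}
\end{equation}
with $Q=\sum_{n\le N}\xi_n^2$ and
\begin{align*}
Y(\tau)&=2\sum_{m<n}\xi_m\xi_n\Big(1-\frac{T_n-T_m}{\tau}\Big)_+ ,\\
H(\tau)&=\frac1\tau\int_0^\tau\dd x\,\big\{X(x)^2+[X(T)-X(T-x)]^2\big\}.
\end{align*}
We measure the deviation from linearity and the normalized slope by
\begin{equation}
R(\tau)=\frac{Y(\tau)-H(\tau)}{Q},\qquad
D(\tau)=\frac{(T-\tau)\,\tasd(\tau)}{N\lambda^2\tau}.
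\end{equation}
The TASD is called \emph{linear up to} $\tau$ if $\sup_{\tau'\le\tau}|R(\tau')|\to0$ in probability.

Let $\Pi$ be the fraction of the $N^2$ ordered pairs $(m,n)$, including $m=n$, with $|T_n-T_m|\le\tau$.
Let $J$ be the number of jumps within $\tau$ of either end of $[0,T]$.
In the rest of this section the jump times are fixed.
We write $\E_\xi$ for the average over the steps and $\E_\pm$ for the average over their signs alone.

The weights $p_n=\xi_n^2/Q$ add up to one.
By symmetry,
\begin{equation}
\E_\xi p_n=\frac1N,\qquad \E_\xi[p_mp_n]=\frac{\rho}{N(N-1)}\quad(m\ne n),
\label{eq:p}
\end{equation}
where $\rho=1-\E_\xi\sum_n p_n^2\in[0,1]$.
If $\lambda<\infty$, then $\max_n p_n\to0$ in probability as $N\to\infty$, and hence $\rho\to1$.

For an upper bound we use two classical inequalities.
Bonami's states that $\E_\pm f^4\le81(\E_\pm f^2)^2$ for every polynomial $f$ of degree at most two in independent signs \cite{Bonami}.
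M\'oricz's concerns a finite sequence of random variables with arbitrary dependence \cite{Moricz}.
If every sum over consecutive indices has fourth moment at most $(\sum g_i)^2$, with numbers $g_i\ge0$ summed over the same indices, then the maximal modulus of the partial sums has fourth moment at most $C(\sum_{\rm all}g_i)^2$.

Observe that $Y(\tau)=(2/\tau)\int_0^\tau G(x)\,\dd x$, where $G(x)$ is the sum of $\xi_m\xi_n$ over the pairs with $0<T_n-T_m\le x$.
Ordering the pairs by distance makes $G(x)$ a partial sum.
The terms are orthogonal, so the two inequalities apply with $g_{(m,n)}=9\xi_m^2\xi_n^2$ and yield
\[
\E_\pm\sup_{\tau'\le\tau}Y(\tau')^2\le C\sum_{0<T_n-T_m\le\tau}\xi_m^2\xi_n^2 .
\]
Both $X(x)$ and $X(T)-X(T-x)$ are martingales in $x$.
Doob's inequality therefore gives $\E_\pm\sup_{\tau'\le\tau}H(\tau')^2\le C(\sum'\xi_n^2)^2$, where the primed sum runs over the $J$ jumps near the ends.
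Divide by $Q^2$ and use Eq.~\eqref{eq:p} together with $(\sum'p_n)^2\le\sum'p_n$.
This gives, with a universal constant,
\begin{equation}
\E_\xi\sup_{\tau'\le\tau}R(\tau')^2\le C\,(\Pi+J/N).
\label{eq:up}
\end{equation}
When the moments exist, the bound on $H$ also gives
\begin{equation}
\E_\xi\sup_{\tau'\le\tau}H\le C\lambda^2J,\qquad
\E_\xi\sup_{\tau'\le\tau}H^2\le C\kappa\lambda^4J^2 .
\label{eq:H}
\end{equation}

For a lower bound let $I_n=[T_n-\tau,T_n)\cap[0,T-\tau)$ and $A_{mn}=|I_m\cap I_n|/\tau\in[0,1]$.
Up to a factor this is the $\theta$-matrix of Ref.~\cite{Thiel}, and
\begin{equation}
R(\tau)=-\sum_np_n(1-A_{nn})+\frac1Q\sum_{m\ne n}A_{mn}\xi_m\xi_n .
\label{eq:RA}
\end{equation}
Put $\beta=N^{-1}\sum_n(1-A_{nn})$.
Orthogonality, Jensen's inequality and Eq.~\eqref{eq:p} give
\[
\E_\xi R(\tau)^2\ge\beta^2+\frac{2\rho}{N^2}\sum_{m\ne n}A_{mn}^2 .
\]
Cut the time axis into cells of length $\tau/4$, containing $\nu_i$ jumps each.
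Close pairs lie at most four cells apart, so $N^2\Pi\le9\sum_i\nu_i^2$.
At most $2\beta N$ jumps have $A_{nn}<1/2$.
If $A_{mm}\ge1/2$ and jump $n$ lies in the same cell as jump $m$, then $A_{mn}\ge A_{mm}-|T_m-T_n|/\tau\ge1/4$.
Consequently $\sum_i\nu_i^2\le4\beta^2N^2+N+16\sum_{m\ne n}A_{mn}^2$, and
\begin{equation}
\E_\xi R(\tau)^2\ge\frac{\rho}{72}\Big(\Pi-\frac9N\Big).
\label{eq:low}
\end{equation}
Equation~\eqref{eq:RA} also shows that $\E_\pm R(\tau)^2\le3$.
By Bonami's inequality the fourth moment of $R(\tau)$ is bounded.
Convergence of $R(\tau)$ to zero in probability thus implies convergence in mean square.

\section{Properties of the pair sums}
\label{sec:pairs}

It remains to count close pairs.
Let $w_i=T_{i+1}-T_i$, $1\le i<N$, be the gaps between the observed jumps, and define
\begin{equation}
B=B(\tau)=1+\sum_{i=1}^{N-1}\min(w_i/\tau,1).
\end{equation}
Then $B\tau$ is the measure of the set of real $t$ for which the window $(t,t+\tau]$ contains a jump, and $1\le B\le N$.
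The number of jumps in this window has integral $N\tau$, and the integral of its square is at most $\tau N^2\Pi$.
The Cauchy--Schwarz inequality gives
\begin{equation}
\Pi\ge1/B .
\label{eq:CS}
\end{equation}

For the converse we use a symmetry.
The event $U(T)=N$ does not depend on the order of $w_1,\dots,w_{N-1}$, so these remain exchangeable under the condition (see, e.g., Ref.~\cite{Honnappa}).
Call $N$, $T_1$ and the unordered collection of gaps the \emph{record} of the trajectory.
Given the record, the order of the gaps is uniformly random, for every waiting time distribution and every distribution of $T_1$.
We write $\E_*$ for the average over this order and over the steps.
The record fixes $B$.

Fix an integer $j\ge1$, put $z_i=e^{-jw_i/\tau}$, and let $q_j$ be the arithmetic mean of the $z_i$.
We drop the index $j$ where possible and let constants depend on it.
Since $1-e^{-jx}\asymp\min(x,1)$, we have $1-q\asymp B/N$ for $B\ge2$.
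For a set $I$ of gaps write $z_I=\prod_{i\in I}z_i$.
Maclaurin's inequality \cite{Hardy} says that the mean product of $k$ numbers, drawn without replacement from a nonnegative list, is at most the $k$th power of their mean.
That is,
\begin{equation}
\E_*z_I\le q^{|I|}.
\label{eq:Mac}
\end{equation}
We apply this to the pair sum
\[
L=\sum_{m<n}e^{-j(T_n-T_m)/\tau}=\sum_Iz_I ,
\]
where $I$ runs over the nonempty intervals of indices.
Put $\ell=Nq/(1-q)$.

In $L^2$, the pairs of disjoint intervals contribute at most $\ell^2$ on average.
For overlapping intervals $z_Iz_{I'}\le z_{I\cup I'}$, and an interval of length $k$ is the union of at most $4k^2$ such pairs.
Hence
\begin{equation}
\E_*L^2\le\ell^2+4N\sum_{k\ge1}k^2q^k\le\ell^2+\frac{8N}{(1-q)^3}.
\label{eq:L2}
\end{equation}
Now take $j=1$.
Then $N^2\Pi\le N+2eL$.
The number of jumps in $[0,\tau]$ is at most $e\sum_{k\ge0}z_1\cdots z_k$, whose mean square is at most $e^2\sum_k(2k+1)q^k\le2e^2/(1-q)^2$.
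The other end of the measurement is treated alike.
Thus, with a universal constant,
\begin{equation}
\E_*\Pi^2\le C/B^2,\qquad \E_*J^2\le CN^2/B^2 .
\label{eq:PiJ}
\end{equation}
For $B<2$ both bounds are trivial.

For large $B$ the sum $L$ concentrates.
Fix $0<\delta<1$ and let $i\le\delta(N-1)$.
The numbers $1-z$ add up to $(N-1)(1-q)$.
Given $z_1,\dots,z_i$, the mean of $1-z_{i+1}$ is therefore at most $(1-q)/(1-\delta)$.
So $\E_*z_1\cdots z_k\ge\tilde q^{\,k}$ for $k\le\delta(N-1)$, with $\tilde q=[1-(1-q)/(1-\delta)]_+$.
There are at least $(1-\delta)N$ intervals of each such length, and summing the geometric series gives
\[
\E_*L\ge\ell-\big(2\delta+e^{-c\delta B}\big)\frac{N}{1-q}.
\]
Combine this with Eq.~\eqref{eq:L2}, let $B\to\infty$ and then $\delta\to0$.
With $\sigma^2=N^2/B$ we obtain
\begin{equation}
\E_*(L-\ell)^2=o(\sigma^4).
\label{eq:LLN}
\end{equation}

To pass to other test functions, consider a sequence of records and lag times with $B\to\infty$.
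We say that a sequence of distributions $\mu$ on $(0,\infty)$ \emph{matches} the records if
\begin{equation}
\frac{1-q_j}{\int(1-e^{-jw/\tau})\,\mu(\dd w)}\to1
\quad\text{for every } j\ge1 .
\label{eq:match}
\end{equation}
The empirical distribution of the gaps always matches.
Let $M(x)=\sum_{k\ge1}\mu^{*k}((0,x])$ be the renewal function of $\mu$.
The Laplace transform of $\dd M$ is $\hat\mu/(1-\hat\mu)$, so
\[
N\int e^{-jx/\tau}\,\dd M(x)=\ell+o(\sigma^2)=O(\sigma^2).
\]
We now use Karamata's approximation argument \cite{BGT}.
A continuous function $f$ of compact support in $[0,\infty)$ differs from a finite linear combination of the $e^{-jx}$ by at most $\epsilon e^{-x}$, by the Weierstrass theorem.
Equation~\eqref{eq:LLN} therefore implies, in mean square,
\begin{equation}
\sum_{m<n}f\Big(\frac{T_n-T_m}{\tau}\Big)=N\int f\Big(\frac x\tau\Big)\dd M(x)+o(\sigma^2).
\label{eq:pair}
\end{equation}

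Finally, no single jump has too many neighbors.
Suppose one has more than $4k$ other jumps within distance $\tau$.
Then $2k$ consecutive gaps add up to at most $\tau$, and so does one of the at most $N/k$ disjoint blocks $\{ik+1,\dots,ik+k\}$.
By Eq.~\eqref{eq:Mac} this has probability at most $(N/k)\,e\,q_1^k$.
For $k=\lceil\delta\sigma\rceil$ the bound is at most $\delta^{-1}\sqrt B\,e^{1-c\delta\sqrt B}$, which tends to zero.
Since $\sigma\ge\sqrt N\to\infty$,
\begin{equation}
\sigma^{-1}\max_m\#\{n:|T_n-T_m|\le\tau\}\to0
\label{eq:row}
\end{equation}
in probability.

\section{The time averaged squared displacement}
\label{sec:tasd}

Inserting Eqs.~\eqref{eq:CS} and \eqref{eq:PiJ} into Eqs.~\eqref{eq:up} and \eqref{eq:low} proves the first result.

\medskip\noindent\textbf{Result 1.}
\emph{There is a universal constant $C$ such that, for every symmetric distribution of nonzero steps, every record and every $\tau\le T/2$,}
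\begin{equation}
\frac{\rho}{72}\Big(\frac1B-\frac9N\Big)\le\E_*R(\tau)^2\le\E_*\sup_{\tau'\le\tau}R(\tau')^2\le\frac CB .
\label{eq:res1}
\end{equation}
\emph{If $\lambda<\infty$ and $N\to\infty$ in probability, the TASD is linear up to $\tau$ if and only if $B(\tau)\to\infty$ in probability.}
\medskip

The last sentence follows by averaging over the record, using $\rho\to1$ and the remark at the end of Sec.~\ref{sec:rep}.
Whenever $B\ll N$ and $\rho$ is not small, the two sides of Eq.~\eqref{eq:res1} have the same order.
Controlling all lag times at once then costs only a constant factor.

We turn to the distribution of the deviation.
Let $\lambda<\infty$, and take a sequence of records with $B\to\infty$ and matching distributions $\mu$.
With a standard Brownian motion $W$, define
\begin{equation}
Z(\tau)=\frac2\tau\int_0^\tau\dd x\,W(M(x)).
\label{eq:Z}
\end{equation}
This centered Gaussian process has covariance
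\begin{equation}
\av{Z(\tau)Z(\tau')}=4\int\Big(1-\frac x\tau\Big)_+\Big(1-\frac x{\tau'}\Big)_+\dd M(x).
\label{eq:cov}
\end{equation}
We compare $Y(u\tau)/(\lambda^2\sigma)$ with $\sqrt{B/N}\,Z(u\tau)$ for $u\le1$.

A finite linear combination of values of $Y(u\tau)/\sigma$ has the form $\Sigma=\sum_{m<n}a_{mn}\xi_m\xi_n$.
Here $a_{mn}=f(|T_n-T_m|/\tau)/\sigma$ for $m\ne n$, $a_{nn}=0$, and $f$ is the same combination of the functions $2(1-x/u)_+$.
Pass to a subsequence along which the bounded numbers $N\sigma^{-2}\int f(x/\tau)^2\dd M$ tend to a limit $v$.
By Eqs.~\eqref{eq:pair} and \eqref{eq:row},
\[
\sum_{m<n}a_{mn}^2\to v,\qquad r:=\max_m\sum_n|a_{mn}|\to0
\]
in probability.
We may therefore treat the jump times as given and satisfying these limits.

Assume first that the steps are bounded, and condition on their moduli.
Then $\Sigma$ is a quadratic form in independent signs, with zero diagonal and spectral norm at most $Cr$.
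Its variance $\sum_{m<n}a_{mn}^2\xi_m^2\xi_n^2$ tends to $\lambda^4v$ in probability.
Indeed, only terms with a common index are correlated, so this sum itself has variance $O(r^2)$.
De Jong's theorem states that such a form is asymptotically Gaussian if its spectral norm is negligible against its standard deviation \cite{deJong}.
The case $v=0$ being trivial, we obtain
\begin{equation}
\E_\pm e^{it\Sigma}\to e^{-t^2\lambda^4v/2}\quad\text{in probability.}
\label{eq:cf}
\end{equation}
For unbounded steps, replace those with $|\xi|>K$ by zero, which leaves a variance $\lambda_K^2$.
This changes $\Sigma$ by $(\lambda^4-\lambda_K^4)\sum_{m<n}a_{mn}^2$ in mean square.
Letting $K\to\infty$ extends Eq.~\eqref{eq:cf} to all steps of finite variance.
As $Q$ depends only on the moduli, Eq.~\eqref{eq:cf} also shows that $\Sigma$ is asymptotically independent of $Q$.

For $u,u'\in[\epsilon,1]$ the kernel $(1-x/u)_+$ is Lipschitz in $u$.
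Equation~\eqref{eq:PiJ} then gives
\[
\E_*[Y(u\tau)-Y(u'\tau)]^2\le C_\epsilon\lambda^4\sigma^2(u-u')^2 ,
\]
and Kolmogorov's criterion yields tightness.
The same applies to $\sqrt{B/N}\,Z$, because $NM(\tau)=O(\sigma^2)$.
By Eqs.~\eqref{eq:H} and \eqref{eq:PiJ}, the mean of $\sup H$ is $O(N/B)=o(\sigma)$.
The law of large numbers and the central limit theorem for $Q$ complete the proof of the second result.

\medskip\noindent\textbf{Result 2.}
\emph{Let $\lambda<\infty$.
For any sequence of records and lag times with $B(\tau)\to\infty$, and any matching distributions,}
\begin{equation}
R(u\tau)\simeq Z(u\tau)/\sqrt N .
\label{eq:res2}
\end{equation}
\emph{If also $\kappa<\infty$, then}
\begin{equation}
D(u\tau)-1\simeq\big[\sqrt{\kappa-1}\,\eta+Z(u\tau)\big]/\sqrt N ,
\label{eq:res2D}
\end{equation}
\emph{with a standard Gaussian variable $\eta$ independent of $Z$.
The sign $\simeq$ means that both sides, multiplied by $\sqrt B$, are tight as continuous functions of $u\in[\epsilon,1]$ for every $\epsilon>0$, and have the same limit laws along subsequences.}
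\medskip

If $\mu$ is the empirical distribution of the gaps, the covariance \eqref{eq:cov} is computed from the trajectory itself.
Equation~\eqref{eq:res2} then provides asymptotic error bars for the linearity of a single TASD curve, without a model for the waiting times.

\section{The waiting times at a fixed number of steps}
\label{sec:cond}

We now condition on $U(T)=N$ alone, and write $\E_N$ and $\PP_N$ for this ensemble.
Let $w_0=T_1,w_1,w_2,\dots$ be iid, with $\Psi$ regularly varying of index $-\alpha$, $0<\alpha<1$.
Let $\hat\psi(s)=\av{e^{-sw}}$, and let $w_{\min}$ be the lower end of the support of $w$.
We assume
\begin{equation}
T\to\infty,\quad N\to\infty,\quad \limsup N/T<1/w_{\min},
\label{eq:range}
\end{equation}
which for $w_{\min}=0$ means $N=O(T)$.
All estimates refer to large $N$ and $T$.
Constants may depend on the waiting time distribution and on the bound for $N/T$, but not on $\tau$.

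Tilt the waiting time distribution by the factor $e^{-sw}/\hat\psi(s)$, and denote the corresponding iid ensemble by $\av{\cdot}_s$ and $\PP_s$.
Choose $s>0$ such that
\begin{equation}
N\av w_s=T .
\label{eq:s}
\end{equation}
The mean $\av w_s$ decreases continuously from $\infty$ to $w_{\min}$, so $s$ is unique and bounded above.
Tilting is the standard tool for a conditioned sum \cite{Diaconis}.
Here the condition also involves the unfinished last waiting time, which may fill almost the whole measurement.

Karamata's theorems \cite{BGT} give $\av{\min(w/t,1)}\asymp\Psi(t)$ for $t>0$.
For bounded $s$ they give
\begin{equation}
\begin{gathered}
1-\hat\psi(s)\asymp\Psi(1/s),\qquad \mathrm{Var}_s\,w\asymp s^{-2}\Psi(1/s),\\
\av{w^k}_s\asymp s^{-k}\Psi(1/s)\quad(k=1,2,3).
\end{gathered}
\label{eq:mom}
\end{equation}
In particular $sT\asymp N\Psi(1/s)$.

Let $g\ge0$ be a function of $n\le N/2$ specified gaps, and let $S$ be the sum of these gaps.
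We shall show that
\begin{equation}
\E_N[\,g\,;\,S\le T/2\,]\le C\av g_s .
\label{eq:transfer}
\end{equation}
Put $\chi_k(x)=\PP\{U(x)=k\}$, with $\chi_k(x)=0$ for $x<0$.
The left side equals
\begin{equation}
\av{g\,\chi_{N-n}(T-S);\,S\le T/2}\,/\,\chi_N(T).
\label{eq:bayes}
\end{equation}

We first need two bounds, valid for $k\ge2$ and $x>0$:
\begin{equation}
\chi_k(x)\le C/k,\qquad \chi_k(x)\le C\Psi(x).
\label{eq:chi}
\end{equation}
Choose $t_k\ge1$ with $k\Psi(t_k)\to1$.
By the local limit theorems of Gnedenko and Stone \cite[Sec.~8.4]{BGT}, $T_k$ falls into any interval of unit length with probability at most $C/t_k$.
Hence
\begin{align*}
\chi_k(x)&=\PP\{x-w_k<T_k\le x\}\\
&\le\av{\min(1,C(1+w)/t_k)}\le C\Psi(t_k),
\end{align*}
which is the first bound; it also holds for $k=1$.
For the second, split $T_k$ into two sums of about $k/2$ terms.
If $U(x)=k$, then $w_k$ or one of these sums exceeds $x/3$.
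The former has probability $\Psi(x/3)$.
Each sum exceeds $x/3$ with probability at most $k\av{\min(3w/x,1)}\le Ck\Psi(x)$.
Given its value, the first bound applied to the other sum shows that $U(x)=k$ has probability at most $C/k$.
This proves Eq.~\eqref{eq:chi}.

Let $\Lambda$ be a large constant, and suppose $sT>\Lambda$.
For $N/4\le l\le N$, the tilted sum $T_l$ has a standard deviation of order $\sqrt{T/s}$.
By Eq.~\eqref{eq:mom} and the Berry--Esseen theorem \cite{Feller}, its distribution function is within $C/\sqrt{sT}$ of the Gaussian one.
Every interval of length $1/s$ thus has probability at most $C/\sqrt{sT}$ under $\PP_s$.
Undoing the tilt and summing over such intervals gives
\begin{equation}
\PP\{T_l\le x\}\le C\hat\psi(s)^le^{sx}/\sqrt{sT}.
\label{eq:tail}
\end{equation}
The sum $T_N$ has tilted mean $T$, so for $K\le\sqrt{sT}$
\[
\PP_s\{T-K/s\le T_N\le T\}\ge(cK-C)/\sqrt{sT}.
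\]
Fix $K$ with $cK-C\ge1$, and take $\Lambda\ge K^2$.
Requiring in addition $w_N>K/s$, we find
\begin{equation}
\chi_N(T)\ge c\,\Psi(1/s)\,\hat\psi(s)^Ne^{sT}/\sqrt{sT}.
\label{eq:den}
\end{equation}
Now put $k=\lceil1/\Psi(1/s)\rceil$ and $l=N-n-k$.
For large $\Lambda$ we have $k\le N/4$, and Eq.~\eqref{eq:mom} gives $\hat\psi(s)^k\ge c$.
By Eqs.~\eqref{eq:chi} and \eqref{eq:tail},
\begin{align*}
\chi_{N-n}(x)&=\av{\chi_k(x-T_l)}\le(C/k)\,\PP\{T_l\le x\}\\
&\le C\,\Psi(1/s)\,\hat\psi(s)^{N-n}e^{sx}/\sqrt{sT}.
\end{align*}
Together with Eq.~\eqref{eq:den}, this bounds expression \eqref{eq:bayes} by $C\av{ge^{-sS}}/\hat\psi(s)^n=C\av g_s$.

Suppose instead that $sT\le\Lambda$.
Then $T/N\ge\av w_{\Lambda/T}\ge cT\Psi(T)$, and so $T\ge ct_N$.
The ratio $T_N/t_N$ converges to a one-sided stable law, which gives positive weight to every interval $(0,c)$.
It follows that
\[
\chi_N(T)\ge\Psi(T)\,\PP\{T_N\le T\}\ge c\Psi(T).
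\]
For $S\le T/2$, Eq.~\eqref{eq:chi} gives $\chi_{N-n}(T-S)\le C\Psi(T)$.
Moreover $\av{g;S\le T/2}\le e^{\Lambda}\av g_s$.
This completes the proof of Eq.~\eqref{eq:transfer}.

We apply it to $V=\sum_{i=1}^{N-1}f(w_i)$, where $0\le f\le1$.
Put $\bar V=(N-1)\av f_s$.
Split the gaps into two halves $h=1,2$, of sizes $n_h\in[(N-1)/3,N/2]$ and with partial sums $V_h$.
At least one half has duration at most $T/2$, so Eq.~\eqref{eq:transfer} applies to it.
On that event, the mean square of $V_h-n_h\bar V/(N-1)$ is at most $C\bar V$.
Given the record, $V_h$ is a sample sum without replacement, with mean $n_hV/(N-1)$ and variance at most $V$.
Hence $\E_N(V-\bar V)^2\le C(\bar V+\E_NV)$, which implies
\begin{equation}
\E_N(V-\bar V)^2\le C(1+\bar V).
\label{eq:V}
\end{equation}
Furthermore $V\ge V_h$, and $\av{e^{-V_h}}_s\le\exp[-(1-e^{-1})\bar V/3]$.
Markov's inequality and Eq.~\eqref{eq:transfer} give
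\begin{equation}
\PP_N\{V\le\bar V/10\}\le Ce^{-\bar V/10}.
\label{eq:Vlow}
\end{equation}

For $f(w)=\min(w/\tau,1)$ we have $B=1+V$.
With $b=1+(N-1)\av{\min(w/\tau,1)}_s$, the last two estimates show that
\begin{equation}
\E_NB^{-1}\asymp b^{-1},\qquad \E_NB^{-2}\le Cb^{-2}.
\label{eq:Bb}
\end{equation}
If $b\to\infty$, then $B/b\to1$ in probability.
The choice $f(w)=1-e^{-jw/\tau}$ shows in addition that the tilted distribution satisfies the matching condition \eqref{eq:match} in probability.

The order of $b$ is the one guessed in the Introduction:
\begin{equation}
b\asymp1+\min\{N\Psi(\tau),\,T/\tau\}.
\label{eq:b}
\end{equation}
For the upper bound, $\av{\min(w/\tau,1)}_s$ is at most $C\Psi(\tau)$ and at most $\av w_s/\tau$.
If $\tau\le1/s$, it is at least $c\Psi(\tau)$; this is immediate for bounded $\tau$, and for large $\tau$ the waiting times in $(\tau,2\tau]$ suffice.
If $\tau>1/s$, use $\min(w/\tau,1)\ge\min(sw,1)/(s\tau)$.
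The previous case then gives the lower bound $c\Psi(1/s)/(s\tau)\asymp T/(N\tau)$.

\section{The time average at a fixed number of steps}

We average Results 1 and 2 over the record.
By Eqs.~\eqref{eq:res1} and \eqref{eq:Bb}, the TASD is linear up to $\tau$ exactly when $b\to\infty$.
Since $D=(1+R)Q/(N\lambda^2)$, this is also the condition for $D(\tau)\to1$.
In that case Result 2 applies along subsequences on which the matching holds almost surely.
It holds with the renewal function $M_s$ of the tilted distribution.

For the variance assume $\kappa<\infty$.
By Eqs.~\eqref{eq:H}, \eqref{eq:PiJ} and \eqref{eq:Bb}, the edge term $H/(N\lambda^2)$ is $O(1/b)$ in root mean square.
The terms $Q$ and $Y$ are uncorrelated, and
\begin{multline*}
\E_\xi\Big(\frac{Q+Y}{N\lambda^2}-1\Big)^2\\
=\frac{\kappa-1}{N}+\frac4{N^2}\sum_{m<n}\Big(1-\frac{T_n-T_m}\tau\Big)_+^2 .
\end{multline*}
The last term is at most $2\Pi$, and $\E_N(b\Pi)^2\le C$.
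By uniform integrability we may insert Eq.~\eqref{eq:pair} under the average.
This proves our main result.

\medskip\noindent\textbf{Result 3.}
\emph{Let $\Psi$ be regularly varying of index $-\alpha$, $0<\alpha<1$, and let $\lambda<\infty$.
Condition on exactly $N$ steps, with $N$ and $T$ as in Eq.~\eqref{eq:range} and any $\tau\le T/2$.
Then $\E_N\sup_{\tau'\le\tau}R(\tau')^2\le C/b$.
Linearity up to $\tau$ and the convergence $D(\tau)\to1$ in probability are each equivalent to}
\begin{equation}
N\Psi(\tau)\to\infty\quad\text{and}\quad T/\tau\to\infty .
\label{eq:iff}
\end{equation}
\emph{Under this condition Result 2 holds with $M=M_s$ and with $b$ in place of $B$.
If $\kappa<\infty$, then $\E_ND(\tau)=1+O(1/b)$ and}
\begin{multline}
\mathrm{Var}_ND(\tau)=\frac{\kappa-1}N\\
+\frac4N\int_0^\tau\Big(1-\frac x\tau\Big)^2\dd M_s(x)+o\Big(\frac1b\Big).
\label{eq:var}
\end{multline}
\medskip

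Equation~\eqref{eq:var} contains three regimes.
In each, we find $M_s$ from its Laplace transform and the continuity theorem \cite{Feller}.

If $\tau$ is fixed and $N/T\to0$, then $s\to0$ and $M_s$ tends to the ordinary renewal function $\av{U(x)}$.
This is the $1/\sqrt N$ scatter of Ref.~\cite{Thiel}, now with its coefficient.
The coefficient contains a pair contribution that survives even for steps of fixed length, where $\kappa=1$.

If $\tau\to\infty$ and $s\tau\to y<\infty$, we use $1-\hat\psi(s)\sim\Gamma(1-\alpha)\Psi(1/s)$ to obtain
\[
1-\av{e^{-pw/\tau}}_s\sim\Gamma(1-\alpha)\Psi(\tau)\,[(p+y)^\alpha-y^\alpha].
\]
The reciprocal of the bracket is the Laplace transform of $x^{\alpha-1}e^{-yx}E_{\alpha,\alpha}(y^\alpha x^\alpha)$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function.
Therefore
\begin{equation}
\mathrm{Var}_ND(\tau)\sim\frac{\Phi_\alpha(y)}{N\Psi(\tau)},
\label{eq:cross}
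\end{equation}
with the crossover function
\[
\Phi_\alpha(y)=\frac4{\Gamma(1-\alpha)}\int_0^1\!\dd x\,\frac{(1-x)^2}{x^{1-\alpha}}\,e^{-yx}E_{\alpha,\alpha}(y^\alpha x^\alpha).
\]
Since $\av w_s\sim\alpha\Gamma(1-\alpha)\Psi(1/s)/s$, Eq.~\eqref{eq:s} identifies the parameter as
\begin{equation}
y^{1-\alpha}=\lim\,\alpha\Gamma(1-\alpha)\,N\Psi(\tau)\,\tau/T .
\end{equation}
Typical trajectories have $N\asymp1/\Psi(T)$.
For them $y=0$, and $\Phi_\alpha(0)=8/[\Gamma(1-\alpha)\Gamma(3+\alpha)]$.

If $s\tau\to\infty$, then $\av{w^2}_s/(\tau\av w_s)\to0$ by Eq.~\eqref{eq:mom}.
Hence $1-\av{e^{-pw/\tau}}_s\sim pT/(N\tau)\to0$ and $M_s(\tau x)\sim N\tau x/T$, so that
\begin{equation}
\mathrm{Var}_ND(\tau)\sim\frac{4\tau}{3T}.
\end{equation}
This is the known value for Brownian motion \cite{Qian}.
It depends neither on $N$ nor on $\alpha$.

The $1/\sqrt N$ law thus has limits on both sides.
Take $\Psi(t)\propto t^{-\alpha}$, $\tau=\sqrt T$ and $N\approx T^\gamma$ with $0<\gamma<1$.
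For $\gamma\le\alpha/2$ the TASD is not linear, although $N\to\infty$ and $\tau/T\to0$.
For $\alpha/2<\gamma\le(1+\alpha)/2$ its relative variance is of order $\tau^\alpha/N$.
For larger $\gamma$ additional steps no longer reduce the scatter.

\section{A note on CTRW with arbitrary waiting times}

Results 1 and 2 hold for any distribution of $T_1$, so they cover aging.
They also need no power law.
As an illustration take an arbitrary waiting time distribution, $\lambda<\infty$, a renewal at time zero, and no conditioning on $N$.
Put $h(t)=\av{\min(w/t,1)}$, and recall that $1\le h(t)[1+\av{U(t)}]\le2$ \cite{Erickson}.

By Wald's identity $\av B\le1+2h(\tau)/h(T)$, so $B$ can diverge only if $h(\tau)/h(T)$ does.
Conversely, suppose this ratio diverges, and put $k=\lfloor\epsilon/h(T)\rfloor$.
Then $\PP\{T_k>T\}\le kh(T)\le\epsilon$.
The sum $\sum_{i=1}^{k-1}\min(w_i/\tau,1)$ has a diverging mean and a variance not exceeding that mean, so $B\to\infty$ in probability.
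By Result 1, the TASD is linear up to $\tau$ as $T\to\infty$ if and only if
\begin{equation}
\frac{1+\av{U(\tau)}}{1+\av{U(T)}}\to0 .
\end{equation}
For power laws this means $\tau/T\to0$.
If $\Psi(t)$ decays as a power of $\ln t$, it becomes the much stricter condition $\ln\tau/\ln T\to0$ for growing $\tau$.

\section{A note on CTRW with correlated waiting times}

Section~\ref{sec:rep} used only that the steps are independent of the jump times.
The jumps near either end are mutually close, so $J\le2N\sqrt\Pi$.
For arbitrary correlations between the waiting times, Eqs.~\eqref{eq:up} and \eqref{eq:low} therefore give
\[
\frac\rho{72}\Big(\Pi-\frac9N\Big)\le\E_\xi\sup_{\tau'\le\tau}R(\tau')^2\le C\sqrt\Pi .
\]
For $\lambda<\infty$ and $N\to\infty$, the TASD is thus linear up to $\tau$ if and only if $\Pi\to0$ in probability.
This makes precise the non-accumulation condition proposed in Ref.~\cite{Thiel}, and shows that it is necessary as well.
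The argument does not cover quenched trap models, in which the waiting times depend on the steps.

\section{Summary and Conclusion}

The accuracy of a time average along a CTRW trajectory is set by the number $B$ of occupied lag windows.
We proved that the whole TASD curve is linear up to a relative error of order $B^{-1/2}$, without assumptions on the waiting time distribution or on moments of the symmetric steps.
For steps of finite variance, the divergence of $B$ is also necessary, and the error is a Gaussian process whose covariance can be computed from the observed gaps.

For power-law waiting times and exactly $N$ steps, $B$ is of the order of the smaller of $N\Psi(\tau)$ and $T/\tau$, up to an additive constant.
This fixes the range in which $N$ determines the TASD through $D(\tau)\to1$.
Within this range Eq.~\eqref{eq:var} gives the conditional variance, from the $1/N$ law at short lag times to the Brownian value at high step rates.
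The limit laws at bounded $B$ were not determined here.

\end{document}
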